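\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\wedge}
\newcommand{\R}{\mathbf R}
\newcommand{\Gc}{\mathcal G}
\newcommand{\1}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A chain rule for non-pluripolar Monge-Amp\`ere currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson, Witt Nystr\"om, and Wulcan attached Monge-Amp\`ere currents
$[dd^cu]^p$ to any plurisubharmonic function $u$ of locally finite
non-pluripolar energy, and showed that they govern the limits of the
Monge-Amp\`ere currents of convex regularizations of $u$. We give a short
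proof of this theorem in its full generality. The proof rests on an exact
formula for the Monge-Amp\`ere currents of a convex function of $u$,
which reduces the passage to the limit to dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a plurisubharmonic (psh) function on a complex manifold $X$ of
dimension $n$. When $u$ is locally bounded, the recursion
$(dd^cu)^p=dd^c(u(dd^cu)^{p-1})$ of Bedford-Taylor, \cite{BT1}, produces
closed positive currents that are continuous along decreasing sequences.
When $u$ is unbounded and $u_\ell$ are locally bounded psh functions
decreasing to $u$, the limit of $(dd^cu_\ell)^p$ may depend on the
sequence, or fail to exist. One can still form the \emph{non-pluripolar
products}, \cite{BT2, BEGZ}, which are the increasing limits
\begin{equation}\label{np}
\la dd^cu\ra^p=\lim_{m\to\infty}\1_{\{u>-m\}}\big(dd^c\max(u,-m)\big)^p,
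\qquad \la dd^cu\ra^0=1.
\end{equation}
However, these need not be locally finite, and they record nothing on
$\{u=-\infty\}$. Andersson, Witt Nystr\"om, and Wulcan found a way to
retain the singular part under an integrability condition.

\begin{df}[\cite{AWW}]
Let $0\le k\le n-1$. The class $\Gc_k(X)$ of functions of \emph{locally
finite non-pluripolar energy of order $k$} consists of the psh functions
$u$ such that $\la dd^cu\ra^j$ and $u\la dd^cu\ra^j$ have locally finite
mass for all $j\le k$. For such $u$ and $1\le p\le k+1$ one sets
\[
[dd^cu]^p=dd^c\big(u\la dd^cu\ra^{p-1}\big),\qquad
S_p(u)=[dd^cu]^p-\la dd^cu\ra^p .
\]
\end{df}

The aim of this note is to give a simpler proof of their main theorem.

\begin{thm}[\cite{AWW}]\label{main}
Let $u\in\Gc_k(X)$ and let $v$ be smooth and psh on $X$. Suppose that
each $\chi_\ell\colon\R\to\R$ is nondecreasing, convex, and bounded from
below, and that $\chi_\ell(t)\to t$ for every $t$. Put
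$u_\ell=\chi_\ell(u-v)+v$. Then, for $1\le p\le k+1$,
\begin{equation}\label{limit}
(dd^cu_\ell)^p\to[dd^cu]^p+\sum_{j=1}^{p-1}S_j(u)\w(dd^cv)^{p-j}
\end{equation}
weakly as $\ell\to\infty$.
\end{thm}

This is \cite[Theorem~5.1]{AWW}, in the form of \cite[Remark~5.5]{AWW},
where the sequence $\chi_\ell$ is not required to decrease. It contains
\cite[Theorems~1.3 and~1.5]{AWW}. The choice $\chi_\ell(t)=\max(t,-\ell)$
gives $u_\ell=\max(u,v-\ell)$, and for $v=0$ the limit is $[dd^cu]^p$.
For a recent application, see \cite{Q}.

For $u$ with analytic singularities the theorem is due to
Andersson-B\l ocki-Wulcan, \cite{ABW}, when $v=0$, and to B\l ocki,
\cite{B2}, for general $v$; both proofs use resolution of singularities.
The only earlier proof that we know of in the general case is the one in
\cite{AWW}. There, products of $p$ truncations $\max(u,v-s_i)$ at ordered
levels $s_i$ are first computed by induction (Lemma~5.4). After a
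normalization, $\chi_\ell$ is written as an average of truncations
(Lemma~5.2). The products are shown to be continuous in
$(s_1,\ldots,s_p)$ (Lemma~2.2), and the resulting $p$-fold integrals of
currents are treated by a limit theorem for such averages (Lemma~5.3).

We replace all of these steps by one identity, which for $v=0$ reads as
follows.

\begin{thm}\label{chain0}
Let $u$ be a psh function such that $\la dd^cu\ra^j$ is locally finite
for $j\le p-1$. Let $\chi\colon\R\to\R$ be nondecreasing, convex, and
bounded from below, and let $\gamma(t)=\int_0^t\chi'(s)^p\,ds$. Then
\begin{equation}\label{rule0}
\big(dd^c\chi(u)\big)^p=dd^c\big(\gamma(u)\la dd^cu\ra^{p-1}\big).
\end{equation}
\end{thm}

On the right, $\chi$ enters only through a scalar function multiplying a
fixed current. If $\chi_\ell(t)\to t$, then $\gamma_\ell(t)\to t$, and
so Theorem~\ref{main} for $v=0$ follows by dominated convergence. For
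general $v$ one applies the same identity to $u-v$ and uses the binomial
theorem.

Our argument combines ideas from the papers just mentioned. The function
$\gamma$ is taken from the proof of \cite[Theorem~3.1]{ABW}, where
\eqref{rule0} is obtained for divisorial singularities and the idea is
credited to \cite{B1}. The reduction to $u-v$ comes from \cite{B2}, cf.\
\cite[Remark~5.7]{AWW}. For $\chi(t)=\max(t,-\ell)$, \eqref{rule0} is
\cite[(5.3)]{AWW}, which is proved there by noting that the truncation is
constant on the set where its Monge-Amp\`ere currents differ from the
non-pluripolar ones. What we add is the observation that if the
computation of \cite{ABW} is applied to a truncation of $u$, rather than
to $u$ off its singular set, then this last remark yields \eqref{rule0}
for every $\chi$, whatever the singularities of $u$. No result from
\cite{ABW, AWW, B1, B2} is used in the proofs.

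\smallskip

Section~\ref{prel} fixes notation and states the three standard facts
that we rely on; all three are used in \cite{AWW} as well.
Section~\ref{chainsec} contains the proof of Theorem~\ref{chain0}, in the
slightly more general form needed for $u-v$, and Section~\ref{regsec}
that of Theorem~\ref{main}. In Section~\ref{globalsec} we record the
consequences on compact K\"ahler manifolds.

\section{Monge-Amp\`ere products}\label{prel}

We write $d^c=(\partial-\bar\partial)/4\pi i$. If $\chi\colon\R\to\R$ is
nondecreasing and convex, then $\chi'$ denotes its right derivative, and
$\chi(-\infty)=\inf\chi$.

For locally bounded psh functions $w_1,\ldots,w_q$, the product
$dd^cw_1\w\cdots\w dd^cw_q$ is defined by the recursion
$dd^cw\w T=dd^c(wT)$. It is a closed positive current, symmetric and
multilinear in the $w_i$, see \cite[Chapter~III]{D}. We need the
following facts.

\begin{enumerate}
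\item[(A)] \emph{Continuity}, \cite[Theorem~2.1]{BT1}. If psh functions
$w_i^m$ decrease to locally bounded psh functions $w_i$ as $m\to\infty$,
then $dd^cw_1^m\w\cdots\w dd^cw_q^m\to dd^cw_1\w\cdots\w dd^cw_q$ weakly.

\item[(B)] \emph{Locality}, \cite[Corollary~4.3]{BT2}. If two locally
bounded psh functions $w_1,w_2$ agree on a Borel set $O$ that is
plurifine open, then $\1_O(dd^cw_1)^j=\1_O(dd^cw_2)^j$. We only use this
for sets $O=\{u>h\}$ with $u$ psh and $h$ continuous.

\item[(C)] \emph{Closedness}, \cite[Theorem~1.8]{BEGZ}. If $u$ is psh and
$\la dd^cu\ra^j$ is locally finite, then $\la dd^cu\ra^j$ is closed.
\end{enumerate}

From now on $v$ is a smooth psh function and $\theta=dd^cv$. Given a
constant $C\ge0$, a function $\psi$ is \emph{$C\theta$-psh} if $\psi+Cv$
is psh. Since $\theta$ is smooth and closed, the recursion above also
defines products of locally bounded $C\theta$-psh functions, and these
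are computed by writing $dd^c\psi=dd^c(\psi+Cv)-C\theta$ and expanding.
In particular they are closed currents of order zero, and (A) holds for
them provided that $C$ does not depend on $m$.

If $\chi$ is nondecreasing and convex, then
\begin{equation}\label{comp}
\psi \text{ is $\theta$-psh},\quad \psi\le b,\quad \chi'(b)\le C
\quad\Longrightarrow\quad \chi(\psi)\text{ is $C\theta$-psh}.
\end{equation}
Indeed, $\chi(\psi)+Cv$ is upper semicontinuous, and it is the supremum
of the psh functions $\alpha(\psi+v)+(C-\alpha)v+\beta$, where
$\alpha t+\beta$ runs over the affine minorants of $\chi$ with
$0\le\alpha\le C$. Thus the function $u_\ell$ in Theorem~\ref{main} is
psh if $\chi_\ell'\le1$, and $(dd^cu_\ell)^p$ is well-defined in any
case.

\section{The chain rule}\label{chainsec}

In this section $q\ge1$ is an integer, $\chi\colon\R\to\R$ is
nondecreasing and convex, and
\[
\gamma(t)=\int_0^t\chi'(s)^q\,ds .
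\]
Then $\gamma$ is nondecreasing and convex. It is bounded from below if
$\chi$ is, because $\gamma'\le\chi'(0)^{q-1}\chi'$ on $(-\infty,0]$. We
begin with bounded functions.

\begin{lma}\label{bounded}
If $\psi$ is $\theta$-psh and locally bounded, then
\begin{equation}\label{rulebdd}
\big(dd^c\chi(\psi)\big)^q=dd^c\gamma(\psi)\w(dd^c\psi)^{q-1}.
\end{equation}
\end{lma}

\begin{proof}
If $\chi$ and $\psi$ are smooth, then
$dd^c\chi(\psi)=\chi'(\psi)\,dd^c\psi+\chi''(\psi)\,d\psi\w d^c\psi$.
Since $d^c\psi\w d^c\psi=0$, we get
\[
d^c\chi(\psi)\w\big(dd^c\chi(\psi)\big)^{q-1}
=\chi'(\psi)^q\,d^c\psi\w(dd^c\psi)^{q-1}
=d^c\gamma(\psi)\w(dd^c\psi)^{q-1},
\]
and \eqref{rulebdd} follows by applying $d$.

In general we argue locally. Mollifying $\psi+v$ gives smooth
$\theta$-psh functions $\psi_m\searrow\psi$ with values in a fixed
interval $[a,b]$. Let $g_m(t)=\int\chi'(t+s/m)\rho(s)\,ds$, where $\rho$
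is a smooth probability density supported in $[0,1]$. Each $g_m$ is
smooth and nondecreasing, and $g_m\searrow\chi'$. Hence
\[
\chi_m(t)=\chi(a)+\int_a^tg_m(s)\,ds\quad\text{and}\quad
\gamma_m(t)=\gamma(a)+\int_a^tg_m(s)^q\,ds
\]
decrease uniformly on $[a,b]$ to $\chi$ and $\gamma$. It follows that
$\chi_m(\psi_m)\searrow\chi(\psi)$ and
$\gamma_m(\psi_m)\searrow\gamma(\psi)$, and by \eqref{comp} these
functions are $C\theta$-psh with a common $C$. By the smooth case,
\eqref{rulebdd} holds for $\chi_m,\gamma_m,\psi_m$, and (A) lets us pass
to the limit on both sides.
\end{proof}

Now let $u$ be psh and let $\varphi=u-v$. If $\la dd^cu\ra^j$ is locally
finite for $j\le r$, we put
\begin{equation}\label{npphi}
\la dd^c\varphi\ra^r=\sum_{j=0}^r\binom rj\la dd^cu\ra^j\w(-\theta)^{r-j}.
\end{equation}
This current has order zero, and it is closed by (C).
Theorem~\ref{chain0} is the case $v=0$ of the next result.

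\begin{thm}\label{chain}
If $\la dd^cu\ra^j$ is locally finite for $j\le q-1$ and $\chi$ is
bounded from below, then
\begin{equation}\label{rule}
\big(dd^c\chi(\varphi)\big)^q
=dd^c\big(\gamma(\varphi)\la dd^c\varphi\ra^{q-1}\big).
\end{equation}
\end{thm}

\begin{proof}
Let $\varphi_N=\max(\varphi,-N)$ and $O=\{\varphi>-N\}$. The locally
bounded psh function $\varphi_N+v=\max(u,v-N)$ agrees with $\max(u,-m)$
on $O\cap\{u>-m\}$. Applying (B) and letting $m\to\infty$ in \eqref{np},
we get $\1_O(dd^c\varphi_N+\theta)^j=\1_O\la dd^cu\ra^j$. Hence, by
\eqref{npphi}, the closed current of order zero
\[
D=(dd^c\varphi_N)^{q-1}-\la dd^c\varphi\ra^{q-1}
\]
has no mass on $O$. Outside $O$ the function $\gamma(\varphi_N)$ is the
constant $\gamma(-N)$, and so
\[
dd^c\big(\gamma(\varphi_N)D\big)=\gamma(-N)\,dd^cD=0.
\]
Together with Lemma~\ref{bounded} this gives
\[
\big(dd^c\chi(\varphi_N)\big)^q
=dd^c\big(\gamma(\varphi_N)(dd^c\varphi_N)^{q-1}\big)
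=dd^c\big(\gamma(\varphi_N)\la dd^c\varphi\ra^{q-1}\big).
\]
As $N\to\infty$, $\chi(\varphi_N)$ and $\gamma(\varphi_N)$ decrease to
the locally bounded functions $\chi(\varphi)$ and $\gamma(\varphi)$. We
obtain \eqref{rule} by using (A) and \eqref{comp} on the left, and
dominated convergence on the right.
\end{proof}

\section{Regularization}\label{regsec}

\begin{proof}[Proof of Theorem~\ref{main}]
The statement is local, so we may suppose that $\varphi=u-v\le b$ for
some $b\ge0$. By convexity,
\[
\chi_\ell(t)-\chi_\ell(t-1)\le\chi_\ell'(t)\le\chi_\ell(t+1)-\chi_\ell(t),
\]
so $\chi_\ell'\to1$ pointwise, and
$0\le\chi_\ell'\le C:=\sup_\ell\chi_\ell'(b)<\infty$ on $(-\infty,b]$.
Fix $1\le q\le p$ and let $\gamma_\ell(t)=\int_0^t\chi_\ell'(s)^q\,ds$.
Then $\gamma_\ell(t)\to t$ and $|\gamma_\ell(t)|\le C^q|t|$ for $t\le b$.
Since $u\in\Gc_k(X)$ and $q-1\le k$, the function $\varphi$ is locally
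integrable with respect to each term of $\la dd^c\varphi\ra^{q-1}$ in
\eqref{npphi}. Thus, by Theorem~\ref{chain} and dominated convergence,
\begin{equation}\label{pure}
\big(dd^c\chi_\ell(\varphi)\big)^q
=dd^c\big(\gamma_\ell(\varphi)\la dd^c\varphi\ra^{q-1}\big)
\to dd^c\big(\varphi\la dd^c\varphi\ra^{q-1}\big).
\end{equation}

The rest is algebra. Since $dd^cu_\ell=\theta+dd^c\chi_\ell(\varphi)$,
the binomial theorem and \eqref{pure} give
\begin{equation}\label{sum}
\begin{split}
\lim_{\ell\to\infty}(dd^cu_\ell)^p
&=\theta^p+dd^c\Big(\varphi\sum_{q=1}^p\binom pq
  \la dd^c\varphi\ra^{q-1}\w\theta^{p-q}\Big)\\
&=\theta^p+dd^c\Big(\varphi\sum_{j=1}^p
  \la dd^cu\ra^{j-1}\w\theta^{p-j}\Big).
\end{split}
\end{equation}
The second equality is obtained by replacing each monomial $x^iy^j$ by
$\la dd^cu\ra^i\w\theta^j$ in the polynomial identity
\[
\sum_{q=1}^p\binom pq(x-y)^{q-1}y^{p-q}=\frac{x^p-y^p}{x-y}
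=\sum_{j=1}^px^{j-1}y^{p-j}.
\]
By (C) and the definition of $S_j(u)$,
\[
dd^c\big(\varphi\la dd^cu\ra^{j-1}\big)
=S_j(u)+\la dd^cu\ra^j-\la dd^cu\ra^{j-1}\w\theta .
\]
Therefore \eqref{sum} telescopes to
$\la dd^cu\ra^p+\sum_{j=1}^pS_j(u)\w\theta^{p-j}$, which is the right
hand side of \eqref{limit}.
\end{proof}

\begin{remark}
The mixed version in \cite[Remark~5.6]{AWW} follows by polarization. Let
$u_\ell^1,\ldots,u_\ell^p$ come from $p$ sequences
$\chi_\ell^1,\ldots,\chi_\ell^p$ as in Theorem~\ref{main}, and let $L$ be
the right hand side of \eqref{limit}. The theorem applies to convex
combinations of the $\chi_\ell^i$, so by homogeneity
$(\sum a_i\,dd^cu_\ell^i)^p\to(\sum a_i)^pL$ for all $a_i>0$. Evaluated
on a test form, both sides are polynomials of degree at most $p$ in
$(a_1,\ldots,a_p)$, and hence the coefficients converge. The coefficient
of $a_1\cdots a_p$ gives $dd^cu_\ell^1\w\cdots\w dd^cu_\ell^p\to L$.
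\end{remark}

\section{Global Monge-Amp\`ere currents}\label{globalsec}

Let $(X,\omega)$ be a compact K\"ahler manifold. An $\omega$-psh function
$\phi$ belongs to $\Gc_k(X,\omega)$ if $\phi+h$ is of class $\Gc_k$ for
every local potential $h$ of $\omega$. Adding a pluriharmonic function to
$h$ does not change $\la dd^c(\phi+h)\ra^p$, by (B), and hence it does
not change $[dd^c(\phi+h)]^p$ or $S_p(\phi+h)$, by (C). These currents
therefore patch to global currents $\la dd^c\phi+\omega\ra^p$,
$[dd^c\phi+\omega]^p$, and $S_p^\omega(\phi)$. As in \cite{AWW}, the
local theorem implies the global regularization theorems and the mass
formula, \cite[Theorems~1.8--1.10]{AWW}.

\begin{cor}
Let $\phi\in\Gc_k(X,\omega)$, let $\eta=\omega+dd^cg$ be a K\"ahler form,
and put $\phi_\ell=\chi_\ell(\phi-g)+g$, with $\chi_\ell$ as in
Theorem~\ref{main}. Then, for $1\le p\le k+1$,
\begin{equation}\label{global}
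(dd^c\phi_\ell+\omega)^p\to[dd^c\phi+\omega]^p
+\sum_{j=1}^{p-1}S_j^\omega(\phi)\w\eta^{p-j},
\end{equation}
and
\begin{equation}\label{mass}
\int_X\la dd^c\phi+\omega\ra^p\w\omega^{n-p}
+\sum_{j=1}^p\int_XS_j^\omega(\phi)\w\omega^{n-j}=\int_X\omega^n .
\end{equation}
\end{cor}

\begin{proof}
Locally, \eqref{global} is \eqref{limit} with $u=\phi+h$ and $v=g+h$,
since then $u_\ell=\phi_\ell+h$. By Stokes' theorem,
$\int_X(dd^c\phi_\ell+\omega)^p\w\omega^{n-p}=\int_X\omega^n$ for every
$\ell$. Taking $g=0$ and letting $\ell\to\infty$ we get \eqref{mass}.
\end{proof}

\begin{thebibliography}{BEGZ}

\bibitem[ABW]{ABW}
M.~Andersson, Z.~B\l ocki, and E.~Wulcan,
\emph{On a Monge-Amp\`ere operator for plurisubharmonic functions with
analytic singularities},
Indiana Univ. Math. J. \textbf{68} (2019), 1217--1231; arXiv:1705.09274.

\bibitem[AWW]{AWW}
M.~Andersson, D.~Witt Nystr\"om, and E.~Wulcan,
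\emph{Non-pluripolar energy and the complex Monge-Amp\`ere operator},
J. Reine Angew. Math. \textbf{792} (2022), 145--188; arXiv:2106.10883.

\bibitem[BT1]{BT1}
E.~Bedford and B.~A. Taylor,
\emph{A new capacity for plurisubharmonic functions},
Acta Math. \textbf{149} (1982), 1--40.

\bibitem[BT2]{BT2}
E.~Bedford and B.~A. Taylor,
\emph{Fine topology, \v{S}ilov boundary, and $(dd^c)^n$},
J. Funct. Anal. \textbf{72} (1987), 225--251.

\bibitem[B1]{B1}
Z.~B\l ocki,
\emph{Equilibrium measure of a product subset of $\mathbf C^n$},
Proc. Amer. Math. Soc. \textbf{128} (2000), 3595--3599.

\bibitem[B2]{B2}
Z.~B\l ocki,
\emph{On the complex Monge-Amp\`ere operator for quasi-plurisubharmonic
functions with analytic singularities},
Bull. London Math. Soc. \textbf{51} (2019), 431--435.

\bibitem[BEGZ]{BEGZ}
S.~Boucksom, P.~Eyssidieux, V.~Guedj, and A.~Zeriahi,
\emph{Monge-Amp\`ere equations in big cohomology classes},
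Acta Math. \textbf{205} (2010), 199--262.

\bibitem[D]{D}
J.-P. Demailly,
\emph{Complex Analytic and Differential Geometry},
online book, Institut Fourier, Grenoble.

\bibitem[Q]{Q}
X.~Qin,
\emph{Prescribed limits and cluster sets of complex Monge-Amp\`ere
measures},
preprint (2026), arXiv:2609.06568.

\end{thebibliography}
\end{document}
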